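\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\gM}{\mathbf{M}}
\newcommand{\gN}{\mathbf{N}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\Di}{\Delta_{\mathrm{inj}}}
\newcommand{\Dt}{\widetilde{\Delta}_{\mathrm{inj}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The canonical resolution seen from above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Randal-Williams' theorem that the cofibre of Krannich's canonical resolution computes derived indecomposables over the free $E_2$-algebra on one generator. In place of arc complexes we resolve a configuration of little cubes by those of its cubes which are visible from above. Damiolini's contractibility theorem, on which the original proof rests, is not used and comes out as a consequence.
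\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of \cite{RW}, which connects the classical approach to homological stability \cite{RWW, Krannich} with the cellular one \cite{GKRW}. Let $\gS$ be the free unital $E_2$-algebra on a point of grading 1, and $\gM$ be a right $\gS$-module in $\bN$-graded spaces. The classical approach is governed by the connectivity of Krannich's canonical resolution $\epsilon_\gM : |R_\bullet(\gM)| \to \gM$, and the cellular one by that of the derived indecomposables $Q^\gS_\bL(\gM)$. Randal-Williams \cite[Theorem 3.1]{RW} showed that the latter is the homotopy cofibre of the former. We prove this, in the same generality, as Theorem \ref{thm:main}.

All the difficulty lies in the case $\gM=\gS$. In \cite{RW} the homotopy fibre of $\epsilon_\gS$ is identified with a semi-simplicial set of cosets in a braid group. By viewing that group as a mapping class group, this is identified with a complex of isotopy classes of arcs \cite[Section 5.6.2]{RWW}, which is contractible by a theorem of Damiolini \cite[Theorem 2.48]{Damiolini}. Hatcher and Vogtmann's proof of that theorem \cite[Section 3]{HV} contracts a larger arc complex by surgery, and then passes to the required subcomplex by an inductive link argument.

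We replace these steps by one observation. Call a point of a planar configuration \emph{visible} if no other point lies directly above it. A highest point is visible, so the visible points span a non-empty simplex; and any set of visible points can be lifted vertically clear of the rest. The first fact says that configurations with marked visible points form a semi-simplicial resolution of the positively graded part of $\gS$ (Lemma \ref{lem:res}), and the second says that its terms are equivalent to free $\gS$-modules of rank one (Lemma \ref{lem:free}). Both are proved by straight-line homotopies. There are no isotopy classes, no surgery, and no induction.

Several ingredients have precedents. The formal passage from $\gS$ to $\gM$ is that of \cite{RW}, and we include it for completeness. Lemma \ref{lem:res} is Segal's partition of unity argument \cite[Proposition 4.1]{Segal}, and sorting configurations by vertical lines goes back to Fox and Neuwirth \cite{FoxNeuwirth}. Our resolution may be thought of as the part of the resolution by arcs \cite{KM, MW} in which all arcs are vertical; the resolution by arcs was compared with the canonical one in \cite[Theorem 5.5]{Krannich}. The closest idea we know of is due to Gonz\'alez, Kahle, and Wawrykow \cite[Section 3]{GKW}, who cover ordered configuration spaces of the plane according to which points are right-most, and identify the resulting Mayer--Vietoris spectral sequence with that of the resolution by arcs. What we add is a direct comparison, at the level of spaces, between the resolution by visible points and $R_\bullet(\gS)$, which removes arc complexes from the proof.

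\section{Recollections}

We use the definitions of \cite[Section 2]{RW}. Spaces are compactly generated, and ``equivalence'' means weak homotopy equivalence.

\subsection{Graded spaces and realisations}\label{sec:real}

The tensor product of $\bN$-graded spaces is $(X \otimes Y)(n) = \coprod_{a+b=n} X(a) \times Y(b)$. We write $X[k]$ for the shift $X[k](n) = X(n-k)$, which is empty for $n<k$.

The realisation $\|-\|$ of semi-simplicial spaces sends levelwise equivalences to equivalences \cite[Theorem 2.2]{ERW}. For a topologically enriched category $I$ and an enriched functor $F$ on $I^{op}$, we take $\hocolim_{I^{op}} F$ to be the realisation of
$$[r] \longmapsto \coprod_{p_0, \ldots, p_r} I(p_0,p_1) \times \cdots \times I(p_{r-1},p_r) \times F(p_r).$$
For $I = \Di$ this has a natural equivalence to $\|F\|$. The formula shows:
\begin{itemize}
\item[($*$)] If $u : I \to J$ is the identity on objects and an equivalence on morphism spaces, and $F \to u^*G$ is an objectwise equivalence, then the map $\hocolim_{I^{op}} F \to \hocolim_{J^{op}} G$ is an equivalence.
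\end{itemize}

\subsection{The algebra $\gS$}\label{sec:S}

For $n>0$ a point of $\gS(n)$ is a width $t>0$ together with an unordered set of $n$ little cubes (that is, axis-parallel rectangles) in $[0,t] \times [0,1]$ with disjoint interiors. The space $\gS(0)$ is a point, of width $0$. Placing $b$ to the right of $a$ defines a product $a \cdot b$, which makes $\gS$ a monoid in $\bN$-graded spaces. We write $\sigma \in \gS(1)$ for the cube filling $[0,1]^2$, and $\gS_{>0} \subset \gS$ for the part of positive grading. The second coordinate in the plane is called \emph{height}.

Let $C(n)$ be the space of $n$-element subsets of $(0,1)^2$, and let $c : \gS(n) \to C(n)$ rescale the width to 1 and take the centres of the cubes. Then \emph{every pullback of $c$ is a homotopy equivalence}. Indeed, for $n>0$ let $r(\xi)$ be half the least distance from a point of $\xi \in C(n)$ to another point or to the boundary. Squares of side $r(\xi)$ define a section of $c$. A fibrewise deformation onto this section is given by rescaling the width to 1, and then changing each side length $\ell$ linearly, first to $\min(\ell, r(\xi))$ and then to $r(\xi)$.

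\subsection{The canonical resolution}\label{sec:can}

For a right $\gS$-module $\gM$, a point of $R_p(\gM)(n)$ is a pair $(a,\gamma)$, where $a \in \gM(n-p-1)$ and $\gamma$ is a Moore path in $\gM(n)$ with endpoint $a \cdot \sigma^{p+1}$. The augmentation $R_p(\gM) \to \gM$ is $(a,\gamma) \mapsto \gamma(0)$. The paths of length zero form a deformation retract
\begin{equation}\label{eq:const}
\gM[p+1] \overset{\sim}\lra R_p(\gM).
\end{equation}
Let $U([q],[p])$ be the fibre of $R_q(\gS) \to \gS$ over $\sigma^{p+1}$. A point $(d,\mu)$ of it gives a map $R_p(\gM) \to R_q(\gM)$ by
\begin{equation}\label{eq:act}
(a,\gamma) \longmapsto (a \cdot d,\ \gamma * (a \cdot \mu)),
\end{equation}
where $*$ is concatenation. The same formula defines a composition making $U$ an enriched category, and $R_\bullet(\gM)$ is a functor on $U^{op}$.

Number the cubes of $\sigma^{p+1}$ from left to right by $[p]$. For $i \in \Di([q],[p])$ define a loop $\mu_i$ at $\sigma^{p+1}$ as follows. Shrink the cubes, and raise those numbered by $i([q])$ above the others. Slide the raised cubes to the last $q+1$ places and the others to the first $p-q$ places, keeping the order within each group. Then lower and expand again.\footnote{This is the braid of \cite[Figure 1]{RW}, with ``behind'' taken to mean ``at greater height''. The opposite convention differs by the automorphism of $\gS$ which reverses heights.} The subcategory $\Dt \subset U$ consists of the path components of the points $(\sigma^{p-q}, \mu_i)$, and the \emph{canonical resolution} is the augmentation
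$$\epsilon_\gM : |R_\bullet(\gM)| := \hocolim_{\Dt^{op}} R_\bullet(\gM) \lra \gM.$$

The functor $\Dt \to \Di$ sending the component of $(\sigma^{p-q},\mu_i)$ to $i$ is an equivalence on morphism spaces (cf.\ \cite[Lemma 2.11]{Krannich}). To see this, note that $i$ can be recovered by following the last $q+1$ cubes backwards along the path, so these components are distinct. They are weakly contractible because $U([q],[p])$ is a homotopy fibre of $- \cdot \sigma^{q+1} : \gS(p-q) \to \gS(p+1)$. This is a map of aspherical spaces \cite{FadellNeuwirth}, and is injective on fundamental groups since deleting the added strands recovers a braid.

\subsection{Derived indecomposables}

For a left $\gS$-module $\gN$, let $B(\gM,\gS,\gN)$ be the realisation of $[r] \mapsto \gM \otimes \gS^{\otimes r} \otimes \gN$. It preserves equivalences in $\gM$ and in $\gN$, and the unit of $\gS$ provides an extra degeneracy showing that $B(\gM,\gS,\gS) \to \gM$ is an equivalence.

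For cofibrant $\gM$, the derived indecomposables $Q^\gS_\bL(\gM)$ are computed by the pointed bar construction $B(\gM_+,\gS_+,\gS/\gS_{>0})$ \cite[Corollary 9.17]{GKRW}. This is the quotient of $B(\gM,\gS,\gS)$ by $B(\gM,\gS,\gS_{>0})$, whose inclusion is a cofibration as it is levelwise the inclusion of a summand. Thus
\begin{equation}\label{eq:Q}
Q^\gS_\bL(\gM) \simeq \operatorname{hocofib}\big(B(\gM,\gS,\gS_{>0}) \lra B(\gM,\gS,\gS)\big).
\end{equation}
Both sides preserve equivalences, so by cofibrant replacement \eqref{eq:Q} holds for all $\gM$.

\section{Visible cubes and module indecomposables}

\begin{thm}[Randal-Williams]\label{thm:main}
For every right $\gS$-module $\gM$, the homotopy cofibre of $\epsilon_\gM : |R_\bullet(\gM)| \to \gM$ is equivalent to $Q^\gS_\bL(\gM)$ as an $\bN$-graded space.
\end{thm}

We will deduce this from the following resolution of $\gS_{>0}$.

\begin{defn}
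A cube of $s \in \gS(n)$ is \emph{visible} if the vertical ray going up from its centre contains the centre of no other cube. Let $X_p(n)$ be the space of pairs of an $s \in \gS(n)$ and a set of $p+1$ visible cubes of $s$, which we call \emph{marked}.
\end{defn}

Visibility is an open condition, and we topologise $X_p(n)$ as an open subset of the finite covering space of $\gS(n)$ in which any $p+1$ cubes may be marked. The centres of visible cubes have distinct first coordinates, so the marked cubes are ordered from left to right, and this order is locally constant. Forgetting marks therefore makes $X_\bullet$ a semi-simplicial graded space augmented over $\gS_{>0}$. We write $i^* : X_p \to X_q$ for the map induced by $i \in \Di([q],[p])$.

Placing a configuration on the left affects neither visibility nor order, so $X_\bullet$ is a semi-simplicial left $\gS$-module. Every cube of $\sigma^{p+1}$ is visible, and marking them all gives a point $\tau_p \in X_p(p+1)$.

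\begin{figure}[h]
\begin{tikzpicture}[scale=0.9]
\draw (0,0) rectangle (5,2.4);
\foreach \x/\y in {1/0.4, 2/1.5, 2/0.7, 4.2/1.1} \fill (\x,\y) circle (2.2pt);
\foreach \x/\y in {1/1.1, 3.2/0.5} {
  \draw[dotted, thick] (\x,\y) -- (\x,2.4);
  \draw[fill=white] (\x,\y) circle (2.6pt);}
\draw[->] (5.4,1.2) -- (6.4,1.2);
\begin{scope}[xshift=6.8cm]
\draw (0,0) rectangle (5,2.4);
\foreach \x/\y in {1/0.4, 2/1.5, 2/0.7, 4.2/1.1} \fill (\x,\y) circle (2.2pt);
\foreach \x in {1, 3.2} \draw[fill=white] (\x,1.95) circle (2.6pt);
\end{scope}
\end{tikzpicture}
\caption{The centres of a point of $X_1(6)$. The marked ones, drawn open, can be raised above all the others.}
\label{fig:lift}
\end{figure}

\begin{lem}\label{lem:res}
The augmentation $\|X_\bullet\| \to \gS_{>0}$ is an equivalence.
\end{lem}

\begin{proof}
Both sides are empty in grading 0. For $n>0$ a point of $\|X_\bullet\|(n)$ is a pair $(s,\lambda)$ of an $s \in \gS(n)$ and a formal convex combination $\lambda$ of its visible cubes. Write $y(z)$ for the height of the centre of a cube $z$, and $h(s)$ for the greatest of these heights. Let $\rho(s)$ be the least distance between two centres (or $1$ if $n=1$). Give $z$ the weight
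$$\max\big(0,\ y(z) - h(s) + \tfrac{1}{2}\rho(s)\big).$$
A highest cube has positive weight, so we may normalise the weights to obtain a convex combination $w_s$. A cube which is not visible has $y(z) \leq h(s) - \rho(s)$, so its weight vanishes on a neighbourhood of $s$. Hence $s \mapsto (s,w_s)$ is a section of the augmentation, and
$$(s,\lambda) \longmapsto (s,\ (1-u)\lambda + u w_s), \qquad u \in [0,1],$$
deforms $\|X_\bullet\|(n)$ onto it. As for continuity, if $s$ has exactly $k+1$ visible cubes then near $s$ these remain visible and carry all the weight. So the section, and the homotopy on each $X_p(n) \times \Delta^p$, are locally given by continuous maps to $X_k(n) \times \Delta^k$.
\end{proof}

\begin{lem}\label{lem:free}
The map $j_p : \gS[p+1] \to X_p$ given by $a \mapsto a \cdot \tau_p$ is an equivalence.
\end{lem}

\begin{proof}
Both sides are empty in gradings $n \leq p$, so let $n = m+p+1$ with $m \geq 0$. Let $Y$ be the space of configurations in $C(n)$ with $p+1$ marked visible points, and consider
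$$\gS(m) \overset{j_p}\lra X_p(n) \lra Y \overset{f}\lra C(m),$$
where $f$ deletes the marked points. The middle map is a pullback of $c$, so is an equivalence. The composite is $c$ followed by horizontal compression by the factor $t/(t+p+1)$, where $t$ is the width, so it is homotopic to $c$ and is an equivalence too. It remains to show that $f$ is one.

For $\xi \in C(m)$ let $H(\xi)$ be the average of $1$ and the greatest height in $\xi$, the latter taken to be $0$ if $m=0$. Adding the marked points $v_k = (\tfrac{k+1}{p+2}, H(\xi))$, for $0 \leq k \leq p$, defines a section of $f$. Given a point of $f^{-1}(\xi)$ with marked points $(x_k,y_k)$, where $x_0 < \cdots < x_p$, first raise each $y_k$ linearly to $\max(y_k, H(\xi))$, as in Figure \ref{fig:lift}. Then move the $k$th marked point linearly to $v_k$. In the first stage each marked point travels along its own empty ray. In the second the marked points are higher than all of $\xi$, and their first coordinates remain strictly increasing. So this homotopy stays in $Y$, and deforms it onto the section.
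\end{proof}

To compare $X_\bullet$ with $R_\bullet(\gS)$ we restrict to those paths along which the last $p+1$ cubes stay visible. This gives the statement which in \cite[Lemma 3.2]{RW} is deduced from Damiolini's theorem.

\begin{prop}\label{prop:S}
The map $\epsilon_\gS : |R_\bullet(\gS)| \to \gS_{>0}$ is an equivalence.
\end{prop}

\begin{proof}
Let $P_p$ be the graded space of pairs $(a,\gamma)$ of an $a \in \gS$ and a Moore path $\gamma$ in $X_p$ with endpoint $a \cdot \tau_p$. Forgetting the marks, and evaluating at $0$, give maps
\begin{equation}\label{eq:span}
R_p(\gS) \longleftarrow P_p \overset{e}\lra X_p
\end{equation}
over $\gS_{>0}$. The left-hand map is the inclusion of a subspace, by unique path lifting, and is an equivalence because both spaces deformation retract to $\gS[p+1]$. The map $e$ is the path fibration associated to $j_p$, so by Lemma \ref{lem:free} it is an equivalence and has weakly contractible fibres.

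Let $D([q],[p]) := U([q],[p]) \cap P_q$. The points of $X_q$ over $\sigma^{p+1}$ are precisely the $i^*\tau_p$, so
$$D([q],[p]) = \coprod_{i \in \Di([q],[p])} e^{-1}(i^*\tau_p).$$
The $i$th summand is weakly contractible. It contains $(\sigma^{p-q},\mu_i)$, because the raised cubes are visible throughout $\mu_i$. Thus $D([q],[p])$ is contained in $\Dt([q],[p])$, and by Section \ref{sec:can} both of the maps
\begin{equation}\label{eq:cats}
\Dt([q],[p]) \longleftarrow D([q],[p]) \lra \Di([q],[p])
\end{equation}
are equivalences.

If $(d,\mu)$ lies in the $i$th summand and $(a,\gamma) \in P_p$, then
$$\big(a \cdot d,\ (i^*\gamma) * (a \cdot \mu)\big)$$
is a point of $P_q$. It becomes \eqref{eq:act} on forgetting the marks, and $e$ sends it to $i^*e(a,\gamma)$. Applied to $(a,\gamma) \in D([p],[r])$, this shows that $D$, which contains the identities, is a subcategory of $\Dt$ and that the maps \eqref{eq:cats} are functors. Applied in general, it shows that $P_\bullet$ is a functor on $D^{op}$ and that the maps \eqref{eq:span} are natural. By ($*$) we obtain equivalences
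$$|R_\bullet(\gS)| \overset{\sim}\longleftarrow \hocolim_{D^{op}} P_\bullet \overset{\sim}\lra \hocolim_{\Di^{op}} X_\bullet \overset{\sim}\lra \|X_\bullet\|$$
over $\gS_{>0}$, and Lemma \ref{lem:res} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The left action $b \cdot (a,\gamma) = (b \cdot a, b \cdot \gamma)$ of $\gS$ on $R_p(\gS)$ commutes with \eqref{eq:act}. The same formula with $b \in \gM$ induces maps
$$\phi_p : B(\gM,\gS,R_p(\gS)) \lra R_p(\gM),$$
natural in $[p] \in \Dt^{op}$. Along the equivalences \eqref{eq:const}, the map $\phi_p$ restricts to the shift by $p+1$ of $B(\gM,\gS,\gS) \overset{\sim}\to \gM$, so it is an equivalence. Taking homotopy colimits and interchanging the two realisations gives the equivalence $\phi$ in the commutative diagram
$$\begin{tikzcd}
{|R_\bullet(\gM)|} \arrow[d, "\epsilon_\gM"'] & {B(\gM,\gS,|R_\bullet(\gS)|)} \arrow[l, "\phi"', "\sim"] \arrow[r, "\sim"'] \arrow[d] & {B(\gM,\gS,\gS_{>0})} \arrow[d] \\
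\gM & {B(\gM,\gS,\gS)} \arrow[l, "\sim"] \arrow[r, equal] & {B(\gM,\gS,\gS).}
\end{tikzcd}$$
The top right map is an equivalence by Proposition \ref{prop:S}. The three vertical maps therefore have equivalent homotopy cofibres, and by \eqref{eq:Q} that of the right-hand one is $Q^\gS_\bL(\gM)$.
\end{proof}

\begin{rem}
The argument of \cite[Lemma 3.2]{RW} can now be run backwards to prove Damiolini's theorem. For $n>0$ let $F_p$ be the fibre over $\sigma^n$ of the fibration $R_p(\gS) \to \gS$. It is homotopy discrete, as in Section \ref{sec:can}. Homotopy colimits commute with taking homotopy fibres over a fixed base \cite[p.~180]{Farjoun}, so by ($*$) the space $\|\pi_0 F_\bullet\|$ is equivalent to the homotopy fibre of $\epsilon_\gS$ over $\sigma^n$. By Proposition \ref{prop:S} it is contractible. But $\pi_0 F_\bullet$ is the space of destabilisations for the $n$th braid group, whose realisation is Damiolini's arc complex \cite[Section 5.6.2]{RWW}.
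\end{rem}

\end{document}
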